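\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\title[Linear systems and Jacobian fibrations]{Linear systems on surfaces and
Calabi--Yau manifolds fibred in Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14D06 Secondary: 14J32, 14H40, 14E30}
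\keywords{Jacobian fibration, linear system, Hodge bundle, Calabi--Yau manifold}

\begin{document}

\begin{abstract}
We show that a family of curves of large genus over a projective space is a
linear system on a fixed surface as soon as the degree of its Hodge bundle is
close to the genus, unless the curves are covers of small degree. No
symplectic form is used and nothing is assumed about the singular curves. From
this we determine, under mild hypotheses, the families of curves whose
Jacobians fibre a Calabi--Yau manifold over $\PP^n$, when the genus is close to
$n$ and the variation is maximal. The curves lie on a K3, an Enriques or a
rational surface.
\end{abstract}

\maketitle

\section{Introduction}

A classical construction of Mukai and Beauville \cite{Muk,Be} turns the
Jacobians of the curves in a linear system on a K3 surface into a Lagrangian
fibration over a projective space. The converse problem is to recover a surface
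from a family of Jacobians. Markushevich \cite{Ma} solved it for Lagrangian
fibrations in genus two. Sawon conjectured that every Lagrangian fibration by
compactified Jacobians of integral curves comes from a K3 surface, and proved
this under additional hypotheses \cite{S1,S2}. For local integrable systems of
rank two, Hurtubise \cite{Hu} obtained the surface as the space of leaves of a
foliation on the total space of the curves. The recovery of a surface is also
central to the classification of hyperk\"ahler manifolds recently announced in
\cite{EM}.

All of this work starts from a symplectic form. Linear systems also produce
Jacobian fibrations with trivial canonical bundle and no symplectic form, such
as the Calabi--Yau manifolds that Sacc\`a \cite{Sac} attaches to Enriques
surfaces. Our subject is the converse problem without the symplectic
hypothesis, on which we know of no earlier result. It turns out that the
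surface is detected by a single integer.

By a \emph{family of curves over $\PP^n$} we mean a smooth projective morphism
$\cC\to U$, where $U\subset\PP^n$ is a dense Zariski open set, whose fibres
$C_b$ are connected curves of genus $g\ge2$. Let $\lambda$ be the degree of the
Hodge bundle on a general line, and $q$ the dimension of the fixed part of the
Jacobians (see Section \ref{sec:prelim}). We call the family \emph{linear} if
there are a smooth projective surface $Q$, a line bundle $L$ on $Q$, and a
linear map $s\colon\CC^{n+1}\to H^0(Q,L)$ whose image generates $L$, such that
over a dense open set $\cC$ is the family of divisors $\{s(b)=0\}$. In that
case $\lambda=g-1+\chi(\cO_Q)$.

Our results are the following.

\begin{thm}[Main Theorem]\label{main}
Let $\cC$ be a family of curves of genus $g$ over $\PP^n$, with $n\ge2$, and
suppose that
\[
g\,>\,384\cdot\max\{1,\ \lambda-g+1\}.
\]
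Then at least one of the following holds:
\begin{itemize}
\item the family is linear, on a surface $Q$ with $\chi(\cO_Q)=\lambda-g+1$ and
irregularity $q$;
\item the general curve $C_b$ has a morphism of degree at most $12$ onto a
smooth curve of genus at most $q$.
\end{itemize}
\end{thm}

For a Calabi--Yau fibration the integer $\lambda$ is fixed by the dimension of
the base. This gives the second theorem.

\begin{thm}\label{CY}
Let $Y$ be a smooth projective variety with $K_Y\equiv0$ and
$H^1(Y,\cO_Y)=0$. Let $p\colon Y\to\PP^n$, with $n\ge2$, be a morphism which
over a dense open set is a torsor under the relative Jacobian of a family $\cC$
of curves of genus $g$. Assume that
\begin{itemize}
\item for a general line $\ell$, every fibre of $p^{-1}(\ell)\to\ell$ has a
component of multiplicity one,
\item the general curve $C_b$ has gonality greater than $12$,
\item $g>\frac{384}{385}(n+2)$.
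\end{itemize}
Then $\cC$ is linear, on a regular surface $Q$ with $p_g(Q)=n+1-g$. If in
addition the moduli map $\PP^n\dashrightarrow M_g$ is generically finite onto
its image, there are only two possibilities:
\begin{enumerate}
\item[(a)] $g=n$, the curves form a complete linear system on a K3 surface, and
$Y$ is holomorphic symplectic;
\item[(b)] $g=n+1$, and $Q$ is rational or birational to an Enriques surface.
\end{enumerate}
\end{thm}

Case (a) is the conclusion of Sawon's conjecture, with the symplectic form as a
consequence instead of a hypothesis. The theorems leave open the problem in
small genus and small gonality, and we do not claim that the constants $384$
and $12$ are optimal. However, the linear shape of the bound in Theorem
\ref{main} cannot be improved, and its second alternative cannot be dropped
(Remarks \ref{rmk:sharp} and \ref{rmk:exc}).

As in \cite{Hu} and \cite{S1}, the surface appears as a quotient of the total
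space of the curves. We find the fibres of the quotient map with the minimal
model program for a movable linear system, a technique of Alexeev \cite{Al} and
Mella \cite{Me}. For $n=2$, Theorem \ref{main} is a genus bound for threefolds
carrying a net of surfaces. Its closest precedents are the sharp bounds for
threefolds with K3 sections \cite{P1} and with Enriques sections \cite{P2,KLM}.
Here the surfaces are arbitrary.

\section{Preliminaries}\label{sec:prelim}

We work over $\CC$. Given a family $\cC$ over $\PP^n$, choose a smooth
projective variety $X$ containing $\cC$ as a dense open set, on which the
projection extends to a morphism
\[
\pi\colon X\longrightarrow\PP^n .
\]
Put $H=\pi^*\cO(1)$. For a general linear subspace $\Lambda\subset\PP^n$, the
variety $X_\Lambda=\pi^{-1}(\Lambda)$ is smooth and connected. For a general
line $\ell$ we obtain a fibred surface $f\colon S=X_\ell\to\ell$, with general
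fibre $F$. We set
\[
\lambda=\deg f_*\omega_{S/\ell},\qquad \chi=\chi(\cO_S),\qquad
q=h^1(S,\cO_S).
\]
These numbers do not depend on the choice of $X$, and they do not change when
the family is restricted to a general plane. By Riemann--Roch on $\ell$,
\begin{equation}\label{eq:chi}
\chi=\lambda-g+1 .
\end{equation}

The family is called \emph{exceptional} if it satisfies the second alternative
of Theorem \ref{main}. The points $b$ for which $C_b$ has a morphism as in that
alternative form a countable union of constructible sets. Hence, if the family
is not exceptional, neither is its restriction to a very general plane.

We need two facts about surfaces.

\begin{lem}\label{lem:mmp}
Let $T$ be a smooth projective surface, $N$ a nef divisor, and $r>0$ a rational
number. If $K_T+rN$ is not pseudoeffective, then one of the following holds:
\begin{itemize}
\item $T$ has a fibration over a curve, with general fibre $\Gamma\cong\PP^1$
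and $N\cdot\Gamma<2/r$;
\item there is a birational morphism $T\to\PP^2$ such that the pullback
$\Gamma$ of a line has $N\cdot\Gamma<3/r$.
\end{itemize}
\end{lem}

\begin{proof}
Since $N$ is nef, a $(K_T+rN)$-negative extremal ray is $K_T$-negative. If it
is spanned by a $(-1)$-curve, contract that curve. The image of $N$ is nef and
the image of $K_T+rN$ is not pseudoeffective, so we can repeat. We end with a
ruled surface or with $\PP^2$, where the image of $K_T+rN$ is negative on a
fibre or on a line respectively.
\end{proof}

\begin{lem}\label{lem:bmy}
Let $S$ be a smooth projective surface, $F$ a general fibre of a fibration of
genus $g\ge2$, and $\iota$ an automorphism of $S$ with $\iota^2=1$. If
$2aK_S-F-\iota^*F$ is pseudoeffective for some $a>0$, then
\[
2g-2\,\le\,9(a^2+a)\,\chi(\cO_S).
\]
\end{lem}

\begin{proof}
The divisor $K_S+mF$ is big for large $m$, and $2aK_S-F$ is pseudoeffective.
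So $S$ is of general type. Let $S_0$ be its minimal model, $K$ its canonical
class, and $F_0$ the image of $F$. The automorphism $\iota$ acts on $S_0$. The
class $G=\frac12(F_0+\iota^*F_0)$ is nef and $aK-G$ is pseudoeffective, whence
\[
K\cdot G\le aK^2,\qquad G^2\le aK\cdot G\le a^2K^2 .
\]
The difference $F_0-G$ is orthogonal to $K$ and to $G$. Thus
$K\cdot F_0=K\cdot G$, and $F_0^2\le G^2$ by the Hodge index theorem. It
follows that
\[
2g-2\le F_0^2+K\cdot F_0\le(a^2+a)K^2 .
\]
The Bogomolov--Miyaoka--Yau inequality $K^2\le9\chi(\cO_S)$
\cite[VII.4]{BHPV} finishes the proof.
\end{proof}

The following three results are used in Section \ref{sec:genus}.

\begin{thm}[{\cite[Corollary 1.3.3]{BCHM}}]\label{thm:bchm}
Let $(X,\Delta)$ be a projective $\QQ$-factorial klt pair. If $K_X+\Delta$ is
not pseudoeffective, there is a $(K_X+\Delta)$-minimal model program ending in
a Mori fibre space.
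\end{thm}

\begin{thm}[\cite{Na,P3}]\label{thm:fano}
A $\QQ$-factorial terminal Fano threefold of Picard number one has
$(-K)^3\le64$.
\end{thm}

In the Gorenstein case this follows from Namikawa's smoothing theorem and the
classification of smooth Fano threefolds. In the other case Prokhorov proves
the bound $125/2$.

\begin{thm}[{\cite[Theorem 2.1]{Ko}}]\label{thm:kollar}
If $\pi\colon X\to\PP^n$ is a surjective morphism from a smooth projective
variety, then $H^i(\PP^n,\pi_*\omega_X\otimes\cO(j))=0$ for $i,j>0$.
\end{thm}

\section{The surface of a linear family}

In this section we describe linear families by means of their total space, and
we reduce Theorem \ref{main} to the case $n=2$.

\begin{lem}\label{lem:linear}
A family is linear if and only if there is a dominant rational map
$\psi\colon X\dashrightarrow Q$ to a surface, such that $\pi$ maps the general
fibre of $\psi$ birationally onto a hyperplane. In that case $Q$ is birational
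to $X_\ell$ for a general line $\ell$.
\end{lem}

\begin{proof}
For a linear family, $X$ is birational over $\PP^n$ to
\[
I=\{(z,b)\in Q\times\PP^n \mid s(b)(z)=0\},
\]
and we let $\psi$ be the first projection.

Conversely, suppose $\psi$ is given. The hyperplanes define a rational map from
$Q$ to the dual projective space. We choose $Q$ smooth and projective, and such
that this map is a morphism. It then defines $L$ and $s$, and the map
$(\psi,\pi)\colon X\dashrightarrow I$ is birational. The variety $I$ is a
projective bundle over $Q$, so it is smooth. The generic fibres of $X$ and $I$
over $\PP^n$ are therefore birational smooth projective curves, and so they are
isomorphic.

The last assertion holds because a general line meets a general one of these
hyperplanes in a single point.
\end{proof}

By adjunction on $Q\times\PP^n$,
\begin{equation}\label{eq:adj}
K_I+nH=\psi^*(K_Q+L).
\end{equation}
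An irreducible curve in $X$ that $\pi$ maps isomorphically onto a line will be
called a \emph{lifted line}.

\begin{lem}\label{lem:unique}
Suppose that $n=2$ and that the family is linear and not exceptional. Then
exactly one lifted line passes through a very general point of $X$, namely the
fibre of $\psi$.
\end{lem}

\begin{proof}
We first show that $K_Q+L$ is big. The divisor $L$ is nef and
$L\cdot(K_Q+L)=2g-2>0$, so $K_Q+mL$ is big for large $m$. By convexity it
suffices to see that $K_Q+\frac34L$ is pseudoeffective. If it is not, we apply
Lemma \ref{lem:mmp}. In the second case of that lemma, $C_b$ is birational to a
plane curve of degree at most $3$, which is impossible. In the first case,
$C_b$ is not contained in a fibre of the ruling, so it maps with degree at most
$2$ onto the base. The base has genus $q(Q)=q$, so the family is exceptional,
contrary to the hypothesis.

The assertion does not depend on the birational model, so we may work on $I$.
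A lifted line $R$ through a very general point is a free rational curve, hence
$K_I\cdot R\le-2$. By \eqref{eq:adj} we get $(K_Q+L)\cdot\psi_*R\le0$. A big
divisor has positive degree on every curve through a general point. Therefore
$\psi$ contracts $R$.
\end{proof}

\begin{prop}\label{prop:planes}
Suppose that a family over $\PP^n$ is not exceptional, and that its restriction
to a very general plane is linear. Then the family is linear.
\end{prop}

\begin{proof}
We may assume $n\ge3$. Lifted lines are parametrized by countably many
varieties. So Lemma \ref{lem:unique} gives the following: for a very general
pair $(x,\Pi)$, where $x\in X$ and $\Pi$ is a plane through $\pi(x)$, there is
exactly one lifted line $R(x,\Pi)$ in $X_\Pi$ through $x$.

Fix a very general $x$. The lines through $\pi(x)$ form a space $\PP^{n-1}$,
whose own lines correspond to the planes through $\pi(x)$. The space of lifted
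lines through $x$ maps to this $\PP^{n-1}$, and the inverse image of a very
general line is one point. Hence no component of that space is dominant,
exactly one component has an image of codimension one, and that image has
degree one. In other words, there is a hyperplane $P_x\subset\PP^n$ such that
\begin{equation}\label{eq:Px}
\pi(R(x,\Pi))\subset P_x\qquad\text{for very general }\Pi\ni\pi(x).
\end{equation}

Now fix a very general line $\ell$ and put $Q=X_\ell$. For a very general
$x\in X$, let $\Pi$ be the plane spanned by $\ell$ and $\pi(x)$. The curve
$R(x,\Pi)$ meets $Q$ in one point, which we call $\psi(x)$. By countability and
uniqueness, this defines a rational map $\psi\colon X\dashrightarrow Q$. On
each very general $X_\Pi$ with $\Pi\supset\ell$, it is the fibration by lifted
lines.

The fibre of $\psi$ over a very general $z\in Q$ is therefore swept out by the
curves $R(z,\Pi)$, one for each general plane $\Pi\supset\ell$. It is
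irreducible of dimension $n-1$, and $\pi$ is generically injective on it. By
\eqref{eq:Px} its image lies in $P_z$. So it maps birationally onto $P_z$, and
Lemma \ref{lem:linear} applies.
\end{proof}

\section{Proof of the Theorems}

We begin with the invariants of a Calabi--Yau fibration.

\begin{lem}\label{lem:lambda}
Let $p\colon Y\to\PP^n$ and $\cC$ be as in Theorem \ref{CY}. Then $q=0$ and
$\lambda=n+1$.
\end{lem}

\begin{proof}
Shrink $U$ so that $p$ is a torsor over it, and let $\ell$ be a general line.
If $q>0$, then $H^1(C_b,\QQ)$ has a nonzero vector invariant under
$\pi_1(\ell\cap U)$. That group surjects onto $\pi_1(U)$, so $R^1p_*\QQ$ has a
nonzero section over $U$. The global invariant cycle theorem
\cite[Th\'eor\`eme 4.1.1]{De} then gives $H^1(Y,\QQ)\ne0$, a contradiction.

The variety $Y_\ell=p^{-1}(\ell)$ is smooth, and by adjunction
\begin{equation}\label{eq:KY}
K_{Y_\ell/\ell}\equiv p^*\cO_\ell(n+1).
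\end{equation}
Let $\cN\to\ell$ be the N\'eron model of the Jacobian of the generic fibre of
$f\colon S\to\ell$. In characteristic zero one has
$\Lie\cN\cong R^1f_*\cO_S$ \cite[Theorem 3.1]{LLR}. So the line bundle
$\det(\Lie\cN)^\vee$ has degree $\lambda$. We claim that its pullback to
$Y_\ell$ is $K_{Y_\ell/\ell}$. By \eqref{eq:KY}, this proves the lemma.

Let $t$ be a local coordinate at a point of $\ell$, and $\alpha$ a local
generator of $\det(\Lie\cN)^\vee$. Being translation invariant, $\alpha$
defines a nowhere vanishing top form on the generic fibre of the torsor
$Y_\ell$. Near $t=0$, the divisor of $\alpha\wedge dt$ is thus supported on the
fibre. It is numerically trivial on the fibre by \eqref{eq:KY}, so by Zariski's
lemma it is $m$ times the fibre. Here $m\in\ZZ$, because some component has
multiplicity one.

After an \'etale base change there is a section through that component, and it
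identifies the generic fibres of $Y_\ell$ and $\cN$. By the N\'eron mapping
property, the smooth locus of $Y_\ell\to\ell$ maps to $\cN$, so $m\ge0$. The
inverse map $\cN\dashrightarrow Y_\ell$ is defined in codimension one. So the
regular form $t^{-m}\alpha\wedge dt$ pulls back to a regular form on $\cN$, and
$m\le0$. This proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Suppose that the family is not exceptional. Its restriction to a very general
plane is not exceptional either, and has the same $g$ and $\chi$. By
\eqref{eq:chi} and the hypothesis, $g>384\max\{1,\chi\}$. Proposition
\ref{prop:three} below shows that this restriction is linear. By Proposition
\ref{prop:planes} the family itself is linear. The invariants of $Q$ are those
of $S$, by Lemma \ref{lem:linear}. \qed

\subsection{Proof of Theorem \ref{CY}}

By Lemma \ref{lem:lambda} we have $q=0$ and $\chi=n+2-g$. In particular
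$\chi\ge1$, that is, $n\ge g-1$. The last hypothesis says that $g>384\chi$, and
the hypothesis on the gonality says that the family is not exceptional. By
Theorem \ref{main} it is linear, on a regular surface $Q$ with
$p_g(Q)=\chi-1=n+1-g$.

Assume now that the moduli map is generically finite onto its image. Then $s$
is injective, so a general curve $C=C_b\subset Q$ satisfies
\begin{equation}\label{eq:h0}
g-1\le n\le h^0(C,L|_C),\qquad \deg L|_C=2g-2-K_Q\cdot C .
\end{equation}
If $\kappa(Q)=-\infty$, then $Q$ is rational and $g=n+1$. So suppose that
$\kappa(Q)\ge0$. Since $C$ is not hyperelliptic, \eqref{eq:h0} and Clifford's
theorem give $K_Q\cdot C\le1$. Let $Q_0$ be the minimal model of $Q$, and $C_0$
the image of $C$. Then $0\le K_{Q_0}\cdot C_0\le1$.

If $\kappa(Q)=2$, the Hodge index theorem gives $C_0^2\le1$. Hence $g\le2$,
which is excluded. If $\kappa(Q)=1$, then $Q_0$ is elliptic over $\PP^1$, with
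general fibre $E$ and multiple fibres of multiplicities $m_i$. The canonical
bundle formula reads
\[
K_{Q_0}\equiv\theta E,\qquad \theta=\chi-2+\sum_i\Big(1-\frac1{m_i}\Big)>0 .
\]
As $\chi\ge1$, this forces $\theta\ge\frac16$. So $0<E\cdot C_0\le6$, against
the hypothesis on the gonality. Thus $Q_0$ is a regular surface of Kodaira
dimension zero. Either it is an Enriques surface and $g=n+1$, or it is a K3
surface and $g=n$.

In the K3 case \eqref{eq:h0} forces $K_Q\cdot C=0$. So $C$ is disjoint from the
exceptional curves and we may take $Q=Q_0$. The linear system is complete
because $h^0(Q,L)=g+1$.

It remains to find the symplectic form. A multisection of $p$ gives a dominant,
generically finite map $Y\dashrightarrow\Pic^0(\cC/U)$. A point of
$\Pic^0(\cC/U)$ defines a class in $CH_0(Q)$, so Mumford's construction
\cite{Mum} turns the symplectic form of $Q$ into a holomorphic two-form
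$\sigma$ on $Y$. \'Etale locally on $U$, translate $\Pic^0$ to $\Pic^g$, which
is birational to $\Sym^gQ$. Then $\sigma$ is the pullback of the sum of the
Beauville--Mukai form \cite{Be} and a form coming from the base. The fibres are
Lagrangian for the first summand, so the sum is nondegenerate. Hence $\sigma^n$
is a nonzero section of $K_Y$. It has no zeros, because $K_Y\equiv0$. \qed

\section{Genus computation}\label{sec:genus}

Throughout this section $n=2$, so $X$ is a threefold. We first treat the case
in which $X$ is fibred by conics.

\begin{prop}\label{prop:conic}
Suppose that there is a dominant rational map $X\dashrightarrow T$ to a
surface, whose general fibre $R$ is a rational curve with $H\cdot R=2$. Then
either the family is exceptional, or $g\le\max\{78,\ 324\chi+1\}$.
\end{prop}

\begin{proof}
Put $k=\CC(T)$ and $V=H^0(\PP^2,\cO(1))$. We use the same letter for a line and
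for its equation. Let $R_k$ be the smooth projective model of the generic
fibre. The pullback of $\cO(1)$ to $R_k$ has degree two, so it is isomorphic to
the tangent bundle. On the three-dimensional space $W=H^0(R_k,T_{R_k})$ the
discriminant is a nondegenerate quadratic form. A vector field $w$ with
$\disc w\neq0$ vanishes on the spectrum of $k[y]/(y^2-\disc w)$.

Let $\delta$ be the pullback of the discriminant to $V\otimes k$. The image of
$V\otimes k\to W$ has no base point, so it is either $W$ or a nondegenerate
plane. In the first case $\delta$ has rank three, and the adjugate form
$\adj\delta\in\Sym^2V\otimes k$ is the equation of the smooth conic $\pi(R)$.
In the second case $\delta$ has rank two, $R$ is a double cover of a line, and
$\adj\delta$ is, up to a scalar, the square of the equation of that line. In
both cases $\adj\delta$ is an equation of the cycle $\pi_*R$.

Choose $T$ smooth and projective, and such that $\delta=c\,\delta_0$, where
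\[
\delta_0\colon\Sym^2V\otimes\cO_T\longrightarrow N
\]
is a surjection onto a line bundle and $c$ is a rational section of $N^{-1}$.
In particular $N$ is nef. Let $\ell$ be a general line. The function field of
$S=X_\ell$ is $k\big(\sqrt{c\,\delta_0(\ell)}\big)$. After blowing up $S$ we
have a morphism $\phi\colon S\to T$ of degree two, whose covering involution
$\iota$ is regular. We claim that the two classes
\begin{equation}\label{eq:two}
K_S-\phi^*\big(K_T+\tfrac12N\big)\qquad\text{and}\qquad
2\phi^*N-F-\iota^*F
\end{equation}
are represented by effective $\QQ$-divisors.

For the first class, consider the divisor
\[
\cB=\{(t,\ell)\mid\delta_0(\ell)(t)=0\}\subset T\times(\PP^2)^\vee .
\]
All its fibres over $T$ are conics, and the general one is reduced. So $\cB$ is
reduced and has multiplicity at most two at every point. Multiplicities along a
subvariety that dominates the base of a morphism do not change on restriction
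to a general fibre \cite[Lemma 5.2.11]{La2}. Hence, for general $\ell$, the
divisor $B=\{\delta_0(\ell)=0\}\in|N|$ is reduced and has multiplicity at most
two everywhere. It follows that the pair $(T,\frac12B)$ is canonical
\cite[Theorem 4.5]{KM}. Since $\delta_0$ is surjective, $B$ has no component in
common with the divisor of $c$. So $\phi$ is branched along every component
of $B$.

Let $E$ be a prime divisor of $S$. Its valuation restricts to $e\cdot v$, where
$e\in\{1,2\}$ and $v$ is a divisorial valuation of $k$. Let $a(v)\ge0$ be the
discrepancy of $v$ over $T$. The coefficient of $E$ in the ramification divisor
$K_S-\phi^*K_T$ is
\[
e\,a(v)+e-1,
\]
while its coefficient in $\frac12\phi^*B$ is $\frac e2v(B)$. If $v$ is a
component of $B$, then $e=2$ and both numbers equal $1$. For every other $v$ we
have $a(v)\ge\frac12v(B)$, since the pair is canonical. So the first class in
\eqref{eq:two} is effective.

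For the second class, restrict $\phi^*\adj\delta_0$ to $\ell$. We get a nonzero
regular section of $\phi^*N^2\otimes H^0(\ell,\cO(2))$. Its value at a general
$x\in S$ is a binary quadratic form with roots $f(x)$ and $f(\iota x)$. The
product of the linear forms vanishing at these two points is a nowhere
vanishing section of $\cO_S(F+\iota^*F)\otimes H^0(\ell,\cO(2))$. The two
sections are proportional, and their ratio is a nonzero regular section of
$\phi^*N^2(-F-\iota^*F)$. This proves the claim.

Suppose that $K_T+\frac38N$ is pseudoeffective. By \eqref{eq:two}, so are
$8K_S-\phi^*N$ and $16K_S-F-\iota^*F$. Lemma \ref{lem:bmy} with $a=8$ gives
$g-1\le324\chi$.

Otherwise, let $\Gamma$ be the nef class provided by Lemma \ref{lem:mmp} for
$r=\frac38$. The class $\phi^*\Gamma$ is $\iota$-invariant. Intersecting it
with the second class in \eqref{eq:two} gives
\[
F\cdot\phi^*\Gamma\le 2N\cdot\Gamma .
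\]
In the first case of the lemma, $N\cdot\Gamma\le5$. If
$F\cdot\phi^*\Gamma>0$, then $F$ maps with degree at most $10$ onto the base of
the ruling. That curve is dominated by $S$, so its genus is at most $q$. If
$F\cdot\phi^*\Gamma=0$, then $F$ is a double cover of a rational curve. Either
way the family is exceptional.

In the second case of the lemma, $N\cdot\Gamma\le7$. Either $F$ is birational
to a plane curve of degree at most $14$, and then $g\le78$; or $F$ is a double
cover of a plane curve of degree at most $7$, and then its gonality is at
most $12$.
\end{proof}

\begin{prop}\label{prop:three}
A family of curves over $\PP^2$ that is neither linear nor exceptional
satisfies
\[
g\,\le\,\max\{384,\ 324\chi+1\}.
\]
\end{prop}

\begin{proof}
Suppose first that $K_X+\frac34H$ is pseudoeffective. Its restriction to a very
general $S\in|H|$ of the form $X_\ell$ is then pseudoeffective, and it equals
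$K_S-\frac14F$. Lemma \ref{lem:bmy}, with $\iota=1$ and $a=4$, gives
$g-1\le90\chi$.

Suppose from now on that $K_X+\frac34H$ is not pseudoeffective. Let
$S_1,S_2,S_3$ be the inverse images of three general lines, and put
$\Delta=\frac14(S_1+S_2+S_3)$. The pair $(X,\Delta)$ is terminal. Theorem
\ref{thm:bchm} gives a birational contraction $X\dashrightarrow X'$ and a Mori
fibre space
\[
X'\longrightarrow T .
\]
The divisors $S_i$ move, so none of them is contracted. Therefore the pair
remains terminal, and $X'$ is $\QQ$-factorial and terminal.

Let $H'$ be the class of the transformed net on $X'$. This net defines the
rational map $X'\dashrightarrow\PP^2$, and its base locus has dimension at most
one. The relative Picard number is one and $-(K_{X'}+\frac34H')$ is relatively
ample. So, numerically over $T$,
\[
H'\equiv-aK_{X'}\qquad\text{with}\qquad 0\le a<\tfrac43 .
\]
We distinguish three cases.

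\smallskip
\emph{$T$ is a surface.} A general fibre $R\cong\PP^1$ misses the base locus,
and $H'\cdot R=2a<\frac83$. If $H'\cdot R=0$, then the general curve $C_b$ is
rational, which is absurd. If $H'\cdot R=1$, the family is linear by Lemma
\ref{lem:linear}. So $H'\cdot R=2$, and Proposition \ref{prop:conic} gives the
bound.

\smallskip
\emph{$T$ is a curve.} A general fibre $G$ is a smooth del Pezzo surface, on
which the net has no fixed curve. The divisibility of $K_G$ in $\Pic G$ is at
most $3$, and $aK_G$ is an integral class. So $a<\frac43$ implies $a\le1$.

If the general curve $C_b$ were contracted in $T$, its image $C$ in $X'$ would
be a moving component of a member of the net on $G$. Then $C$ would be nef and
$-K_G-C$ pseudoeffective. This would give $(K_G+C)\cdot C\le0$, contradicting
$g\ge2$. So $C_b$ dominates $T$. The degree of $C_b\to T$ and the degree of
$G\dashrightarrow\PP^2$ are equal, since both are the degree of
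$X'\dashrightarrow T\times\PP^2$. This number is at most
\[
(H'|_G)^2=a^2K_G^2\le9 .
\]
As $S$ dominates $T$, the genus of $T$ is at most $q$. So the family is
exceptional, and this case does not occur.

\smallskip
\emph{$T$ is a point.} Volumes do not decrease under pushforward by a
birational contraction. By Theorem \ref{thm:fano},
\begin{equation}\label{eq:upper}
\vol\big(K_X+\tfrac{15}2H\big)\le
\vol\big((\tfrac{15}2a-1)(-K_{X'})\big)<9^3\cdot64 .
\end{equation}
On the other hand, Theorem \ref{thm:kollar} shows that
$\pi_*\omega_X\otimes\cO(3)$ is $0$-regular, hence globally generated. So
$|K_X+3H|$ cuts out the complete canonical system on a general curve $C_b$, and
it has no base point there. Resolve its base locus and let $M$ be the moving
part. Then $M$ is nef and $M\cdot H^2=2g-2$. Therefore
\begin{equation}\label{eq:lower}
\vol\big(K_X+\tfrac{15}2H\big)\ge\big(M+\tfrac92H\big)^3
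\ge3\cdot\tfrac{81}4\,(2g-2).
\end{equation}
Comparing \eqref{eq:upper} and \eqref{eq:lower} gives $2g-2<768$, that is,
$g\le384$.
\end{proof}

\begin{rmk}\label{rmk:sharp}
The bound has to grow linearly in $\chi$. A general net of surfaces of degree
$d\ge5$ in $\PP^3$ defines a family of complete intersection curves over
$\PP^2$ with
\[
g=d^2(d-2)+1,\qquad \chi=1+\binom{d-1}{3},\qquad q=0 .
\]
The surfaces $X_\ell$ vary in moduli, so the family is not linear, by Lemma
\ref{lem:linear}. The curves have gonality at least $d(d-1)$
\cite[Exercise 4.12]{La1}, so it is not exceptional. The ratio $g/\chi$ tends
to $6$.
\end{rmk}

\begin{rmk}\label{rmk:exc}
The second alternative of Theorem \ref{main} is needed. Let $C$ be a
hyperelliptic curve of any genus. Divide $\PP^1\times\PP^1\times C$ by the
involution that exchanges the first two factors and acts on $C$ as the
hyperelliptic involution. This gives a family over $\Sym^2\PP^1=\PP^2$ whose
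surfaces $X_\ell$ are rational, so $\lambda=g$. The inverse image of a lifted
line through a general point has rational components, so these are contracted
in $C$. Such lifted lines are therefore the images of the curves
$\{u\}\times\PP^1\times\{c\}$. They form one irreducible family with two
members through a general point. So they are not the fibres of a rational map,
and the family of curves is not linear.
\end{rmk}

\end{document}
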